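# A short proof of local energy decay for the damped wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Bouclet–Royer theorem on $t^{-d+\varepsilon}$ local energy decay for damped waves on an asymptotically Euclidean background. The proof loses no derivatives and needs weaker weights. A single argument bounds all derivatives of the truncated resolvent at all frequencies. The exponent $d$ then comes from a static elliptic estimate, applied once on each side of the resolvent.

## 1. Statement and background

Let $d\ge3$ and $H_0=-\operatorname{div}(G\nabla)$ on $\mathbb R^d$, where $G(x)$ is smooth, real, symmetric and positive definite. Let $a\ge0$ be smooth. Assume that for some $\rho>0$ and all multi-indices $\nu$,
$$|\partial^\nu(G-I)|\le C_\nu\langle x\rangle^{-\rho-|\nu|},\qquad |\partial^\nu a|\le C_\nu\langle x\rangle^{-1-\rho-|\nu|}.$$
A *ray* is a trajectory $(x(t),\xi(t))_{t\in\mathbb R}$ of the Hamiltonian $p=G(x)\xi\cdot\xi$ in $\{p=1\}$. We assume geometric control:

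**(GC)** Every bounded ray meets $\{a>0\}$.

Let $u$ solve
$$\partial_t^2u+H_0u+a\,\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1\times L^2 .$$
Write $\partial u=(\partial_tu,\nabla u)$ and $B_r=\{|x|<r\}$. The norms of $L^2(\mathbb R^d)$ and $L^2(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\Omega$. The inner product $(\cdot,\cdot)$ is linear in its first argument.

**Theorem.** *Let $0<\gamma<d$.*

*(a) There is $C$ such that for all $r\ge1$, all $t>0$ and all data supported in $B_r$,*
$$\|\partial u(t)\|_{B_r}\le C\,(r/t)^\gamma\,\|\partial u(0)\|.$$

*(b) For $\delta>\gamma$ there is $C$ such that for all data and all $t\ge0$,*
$$\|\langle x\rangle^{-\delta}\partial u(t)\|\le C\langle t\rangle^{-\gamma}\,\|\langle x\rangle^{\delta}(u_0,\nabla u_0,u_1)\|.$$

Part (b) with $\gamma=d-\varepsilon$ contains the main theorem of Bouclet and Royer [BR, Theorem 1.1]. That theorem assumes $\delta>d+\frac12$ and one more derivative on the data.

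### Previous results

For $a=0$, the rate $t^{-d+\varepsilon}$ is due to Bony and Häfner [BH]; see also Bouclet [B]. Bouclet and Burq [BB] removed the $\varepsilon$.

The damped case is due to [BR], and Royer [R] extended it to weighted energy spaces. Fahs and Royer [FR] obtained sharper rates and, in even dimensions, an asymptotic profile. The proofs I know in the damped case all use a dissipative Mourre theory for products of resolvents, with separate constructions at low and high frequency. This account is from memory, as I could not search the literature.

### What is new

The contribution is the proof, not the decay rate. It has three ingredients.

1. The geometry enters only through a qualitative fact: quasimodes tend to zero locally (Lemma 2). At high frequency this follows from Poincaré recurrence.
2. This fact makes a small deformation of the stationary operator invertible, uniformly at all frequencies. The deformation acts outside the support of the data, so Cauchy's inequalities bound every derivative of the truncated resolvent (Proposition 3).
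3. On balls smaller than a wavelength, an elliptic estimate gains almost $d/2$ powers of the frequency on each side of the resolvent (Proposition 4).

The following parts of [BR] are therefore not needed:

- abstract Mourre theory, with its incoming and outgoing estimates and inserted factors;
- the conversion of weights in the conjugate operator into weights in $x$;
- the reduction to a small perturbation of $-\Delta$, and the return to the general case;
- the construction of an escape function;
- the dyadic spectral decomposition.

Several ideas are borrowed. The deformation combines exterior complex scaling (Simon [Si]) with the truncated commutator series of Mourre [M] and Jensen–Mourre–Perry [JMP]. The multiplier $Z$ below is of Morawetz type. Contradiction arguments with defect measures go back to Lebeau [L] and Burq [Bu]. Hardy-type inequalities give the low frequency gain in [BH] as well. The time cutoff and Plancherel argument in Section 6 is classical.

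### Quoted facts

Besides basic functional analysis and elliptic regularity, we use four facts. None is a resolvent estimate or a decay estimate.

**(F1) Energy inequalities.** The solution exists, is unique in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$, and satisfies $\|\partial u(t)\|\le C\|\partial u(0)\|$. Supports propagate at speed at most $c_*=\sup|G|^{1/2}$. For $0\le s\le t$,
$$\|\partial u(t)\|_{B_r}\le C\|\partial u(s)\|_{B_{r+c_*(t-s)}}.$$

**(F2) Riesz transforms** (Stein [St]). The orthogonal projection $\Pi=\nabla\Delta^{-1}\operatorname{div}$ onto gradients is bounded on $L^2(\langle x\rangle^{2\beta}dx)$ for $0\le\beta<d/2$.

**(F3) Defect measures** ([Z, Chapter 5], [DZ, Appendix E]). Suppose that $h\to0$, that $v_h$ and $h\nabla v_h$ are bounded in $L^2$, and that $\|(h^2H_0-1)v_h\|=o(h)$. Then there is a finite nonnegative measure $\mu$ on $\{p=1\}$, invariant under the Hamiltonian flow, such that along a subsequence
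$$\int\chi|v_h|^2dx\to\int\chi(x)\,d\mu\qquad\text{for all }\chi\in C_c^\infty(\mathbb R^d).$$

**(F4) Absence of embedded eigenvalues** (Koch–Tataru [KT]). $H_0$ has no positive eigenvalue. This fact is also an input in [BR].

Constants in $\lesssim$ may depend on $G$, $a$, $d$ and on fixed exponents and orders of differentiation. They never depend on the parameters $z,r,\theta,t,T$.

## 2. Elliptic preliminaries

We use Hardy's inequality in the form
$$\|\langle x\rangle^{\beta-1}w\|\lesssim\|\langle x\rangle^{\beta}\nabla w\|,\qquad w\in\dot H^1,\quad\beta>1-\tfrac d2. \tag{1}$$
To prove it, write $w(x)=-\int_1^\infty x\cdot(\nabla w)(sx)\,ds$ and use $\langle x\rangle^\beta\le\max(1,s^{-\beta})\langle sx\rangle^\beta$. Minkowski's inequality gives (1) with constant $\int_1^\infty\max(1,s^{-\beta})s^{-d/2}ds$. The integral formula extends from $C_c^\infty$ to $\dot H^1$ by the case $\beta=0$. In particular, $\|aw\|\lesssim\|\nabla w\|$.

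**Lemma 1.** *Let $0\le\alpha<d/2$. Suppose $u\in H^1$ and $f,F\in L^2$ have compact support, and $H_0u=f+\operatorname{div}F$. Then*
$$\|\langle x\rangle^{-\alpha}\nabla u\|\lesssim\|\langle x\rangle^{1-\alpha}f\|+\|\langle x\rangle^{-\alpha}F\|.$$

*Proof.* Given a vector field $g\in C_c^\infty$, let $w\in\dot H^1$ be the Lax–Milgram solution of $\operatorname{div}(G\nabla w)=\operatorname{div}g$. Then $\|\nabla w\|\lesssim\|g\|$ and $\nabla w=\Pi\big(g+(I-G)\nabla w\big)$. By (F2),
$$\|\langle x\rangle^\beta\nabla w\|\lesssim\|\langle x\rangle^\beta g\|+\|\langle x\rangle^{\beta-\rho}\nabla w\|,\qquad0\le\beta\le\alpha .$$
Raise $\beta$ from $0$ to $\alpha$ in steps of size at most $\rho$, then apply (1). This gives
$$\|\langle x\rangle^{\alpha-1}w\|+\|\langle x\rangle^\alpha\nabla w\|\lesssim\|\langle x\rangle^\alpha g\|.$$
Since $(\nabla u,g)=(G\nabla u,\nabla w)=(f,w)-(F,\nabla w)$, the lemma follows by duality. ∎

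For $z\ne0$ put
$$P(z)=H_0-iza-z^2,\qquad\lambda=|z|,\qquad \mathcal N(u)=\lambda\|u\|+\|\nabla u\|+\lambda^{-1}\|\nabla^2u\|.$$

For $u\in C_c^\infty$, Lemma 1 with $\alpha=1$ gives $\|\langle x\rangle^{-1}\nabla u\|\lesssim\|H_0u\|$. Pairing the identity $H_0\partial_ju=\partial_jH_0u+\operatorname{div}((\partial_jG)\nabla u)$ with $\partial_ju$ then gives $\|\nabla^2u\|\lesssim\|H_0u\|$. By density, for all $u\in H^2$,
$$\|\langle x\rangle^{-1}\nabla u\|+\|\nabla^2u\|\lesssim\|H_0u\|\lesssim\|P(z)u\|+\lambda\big(\lambda\|u\|+\|\nabla u\|\big). \tag{2}$$

Now let $\operatorname{Im}z>0$. We have
$$-\operatorname{Im}\big[\bar z\,(P(z)u,u)\big]=\operatorname{Im}z\,\big[(G\nabla u,\nabla u)+\lambda^2\|u\|^2\big]+\lambda^2(au,u).$$
By Lax–Milgram and elliptic regularity, $P(z):H^2\to L^2$ has an inverse $R(z)$, holomorphic in $z$. The same identity, together with (2) and $\operatorname{Im}z\le\lambda$, gives
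$$\operatorname{Im}z\;\mathcal N(u)\lesssim\|P(z)u\|. \tag{3}$$

## 3. Quasimodes tend to zero locally

This is the only section that uses (GC), (F3) and (F4). We omit sequence indices.

**Lemma 2.** *Consider sequences $\tau>0$ and $u\in H^2$ such that $\tau\|u\|+\|\nabla u\|$ is bounded and $\|P(\tau)u\|\to0$. Then*
$$\|\langle x\rangle^{-\rho}\tau u\|+\|\langle x\rangle^{-\rho}\nabla u\|\to0 .$$

*Proof.* By boundedness in $L^2$, it suffices to show that $\tau u$ and $\nabla u$ tend to $0$ in $L^2_{\rm loc}$. We may pass to subsequences, so assume $\tau\to\tau_\infty\in[0,\infty]$.

If $\tau_\infty=0$, then $\|\langle x\rangle^{-1}\tau u\|\to0$ by (1), and $\|\langle x\rangle^{-1}\nabla u\|\to0$ by (2).

Suppose $\tau_\infty>0$ and put $v=\tau u$. Then
$$(av,v)=-\operatorname{Im}(P(\tau)u,v)\to0,$$
and hence $(H_0-\tau^2)u=P(\tau)u+iav\to0$ in $L^2$. It is enough to show that $v\to0$ in $L^2_{\rm loc}$, because for $0\le\chi\in C_c^\infty$,
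$$(\chi G\nabla u,\nabla u)=((H_0-\tau^2)u,\chi u)+(\chi v,v)-(G\nabla u,u\nabla\chi).$$

If $\tau_\infty<\infty$, then $v$ is bounded in $H^1$. Every weak limit lies in $\ker(H_0-\tau_\infty^2)$, which is trivial by (F4). Rellich's theorem gives $v\to0$ in $L^2_{\rm loc}$.

If $\tau_\infty=\infty$, put $h=1/\tau$. Then $h\nabla v=\nabla u$ is bounded, and $(h^2H_0-1)v=h(H_0-\tau^2)u=o(h)$. Let $\mu$ be the measure from (F3). We must show that $\mu=0$.

Since $(av,v)\to0$, the function $a$ vanishes on the invariant set $\operatorname{supp}\mu$. Suppose $\mu\ne0$. As $\mu$ is finite, Poincaré's recurrence theorem gives a ray in $\operatorname{supp}\mu$ that returns to a fixed bounded set at arbitrarily large positive and negative times.

Along rays, $|\dot x|\gtrsim1$ and $|\ddot x|\lesssim\langle x\rangle^{-1-\rho}$. Hence
$$\tfrac{d^2}{dt^2}|x|^2=2|\dot x|^2+2x\cdot\ddot x>0$$
outside some ball, and $|x(t)|$ has no local maximum there. The recurrent ray is therefore bounded. It does not meet $\{a>0\}$, which contradicts (GC). ∎

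## 4. One resolvent estimate for all frequencies

**Proposition 3.** *Let $n\ge0$. If $\operatorname{Im}z>0$, $r\ge\max(1,1/\lambda)$, and $f\in L^2$ vanishes outside $B_r$, then*
$$\lambda\|R^{(n)}(z)f\|_{B_r}+\|\nabla R^{(n)}(z)f\|_{B_r}\lesssim r^{n+1}\|f\|.$$

*Proof.* Complex conjugation exchanges $P(z)$ and $P(-\bar z)$. We may therefore assume $z=\tau+i\sigma$ with $\tau\ge0$ and $\sigma>0$. Throughout, $\mathcal N$ is defined with $\lambda=|z|$.

**Step 1. The deformed operator.** Fix a real $\psi\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. Put $b=(1-\psi(x/r))\,x$, and split the generator of dilations as
$$x\cdot\nabla+\tfrac d2=Y+Z,\qquad Y=b\cdot\nabla+\tfrac12\operatorname{div}b .$$
Both $Y$ and $Z$ are skew-symmetric. The coefficients of $Y$ vanish near $\overline{B_r}$, and those of $Z$ are supported in $B_{2r}$.

Let $m=n+2$. For $\zeta\in\mathbb C$ define
$$Q_0=P(\zeta),\qquad Q_{k+1}=[Q_k,Y],\qquad P_\theta(\zeta)=\sum_{k=0}^m\frac{(-i\theta)^k}{k!}Q_k .$$
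This is the Taylor polynomial of the formal conjugate $e^{i\theta Y}P(\zeta)e^{-i\theta Y}$. Directly from the definition,
$$\partial_\theta P_\theta=-i[P_\theta,Y]+i\,\frac{(-i\theta)^m}{m!}Q_{m+1}. \tag{4}$$

We have $|\partial^\nu b|\lesssim\langle x\rangle^{1-|\nu|}$ uniformly in $r\ge1$. By Leibniz's rule, commutation with $Y$ therefore preserves the class of operators
$$\sum_{|\nu|\le2}c_\nu\partial^\nu\quad\text{with}\quad|\partial^{\nu'}c_\nu|\lesssim\langle x\rangle^{|\nu|-2-|\nu'|}\ \text{ for all }\nu'.$$
This class contains $H_0$. So for $k\ge1$, $Q_k$ is an operator of this class plus the function $-i\zeta(-b\cdot\nabla)^ka=O(|\zeta|\langle x\rangle^{-1})$. Its coefficients are supported in $\{|x|\ge r\}$, where $\langle x\rangle^{-1}\le\lambda$. Using also (1), we obtain for $|\zeta|\le2\lambda$ and $0\le\theta\le1$:
$$\|Q_ku\|\lesssim\lambda\,\mathcal N(u)\quad(k\ge1),\qquad\|(P_\theta(\zeta)-P_\theta(z))u\|\lesssim|\zeta-z|\,\mathcal N(u). \tag{5}$$

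**Step 2. A lower bound.** We claim that there is $\kappa\in(0,1]$, independent of $z$ and $r$, such that
$$\|P_\theta(z)u\|\ge\kappa\,\theta\lambda\,\mathcal N(u)\qquad\text{for }u\in H^2,\quad0<\theta\le\theta_0:=\frac{\kappa}{\lambda r}. \tag{6}$$

If not, there are sequences $z,r,\theta,u$ with
$$\mathcal N(u)=1,\qquad\theta\lambda r\to0,\qquad\|P_\theta(z)u\|=o(\theta\lambda).$$
Since $r\ge\max(1,1/\lambda)$, both $\theta$ and $\theta\lambda$ tend to $0$. By (5), $\|P(z)u\|=O(\theta\lambda)$. Then (3) gives $\sigma=O(\theta\lambda)$, so $\tau/\lambda\to1$. By (5) again,
$$\|P(\tau)u\|=O(\theta\lambda)\to0.$$
Thus Lemma 2 applies to $u$. We now estimate the commutators of $H_0$ with $Y$ and with $Z$.

*The exterior part.* We have $-\operatorname{Im}(P(z)u,u)=\tau(au,u)+2\tau\sigma\|u\|^2\ge0$. By (5) and $\|u\|\le1/\lambda$, it follows that
$$o(\theta)=-\operatorname{Im}(P_\theta(z)u,u)\ge\theta\operatorname{Re}(Q_1u,u)-O(\theta^2).$$
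Here $Q_1=[H_0,Y]+iz\,b\cdot\nabla a$. Since $|b\cdot\nabla a|\lesssim\lambda$, the second term contributes $O(\sigma/\lambda)=o(1)$ to $\operatorname{Re}(Q_1u,u)$. Hence
$$([H_0,Y]u,u)\le o(1).$$

*The interior part.* We have $|Zu|\lesssim\min(r,\langle x\rangle)|\nabla u|+|u|$. So $\|Zu\|\lesssim r$ and, by (1), $\|\langle x\rangle^{-1}Zu\|\lesssim1$. Since $Z$ is skew-symmetric,
$$([H_0,Z]u,u)=2\operatorname{Re}((H_0-\tau^2)u,Zu)=2\operatorname{Re}(P(\tau)u+i\tau au,Zu).$$
This is $O(\theta\lambda r)+O(\|\langle x\rangle^{-\rho}\tau u\|)$, which tends to $0$ by Lemma 2.

*The sum.* Since $[H_0,Y+Z]=-\operatorname{div}\big((2G-x\cdot\nabla G)\nabla\big)$, adding the two estimates gives
$$2(G\nabla u,\nabla u)\le o(1)+O(\|\langle x\rangle^{-\rho}\nabla u\|).$$
So $\|\nabla u\|\to0$ by Lemma 2. Next,
$$\tau^2\|u\|^2=(G\nabla u,\nabla u)-\operatorname{Re}(P(\tau)u,u)=o(1)+O(\theta)\to0 .$$
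Finally, (2) gives $\lambda^{-1}\|\nabla^2u\|\to0$. This contradicts $\mathcal N(u)=1$ and proves (6).

Decreasing $\kappa$ preserves (6). Since $\theta_0\le\kappa$, we may also assume that $P_\theta$ is elliptic for $0\le\theta\le\theta_0$.

**Step 3. Inversion.** The operator $P_\theta(z):H^2\to L^2$ is invertible at $\theta=0$, hence for small $\theta$. By (6) and the method of continuity, it is invertible for all $\theta\in[0,\theta_0]$.

By (5) and a Neumann series, there is a uniform $c>0$ such that $R_\theta(\zeta)=P_\theta(\zeta)^{-1}$ exists and satisfies
$$\mathcal N(R_\theta(\zeta)g)\lesssim\frac{\|g\|}{\theta\lambda}\qquad\text{for }0<\theta\le\theta_0,\quad|\zeta-z|\le c\,\theta\lambda. \tag{7}$$
Since $P_\theta(\zeta)$ is a polynomial in $(\theta,\zeta)$, its inverse is jointly analytic wherever it exists.

**Step 4. The deformation is almost invisible in $B_r$.** Take $(\theta,\zeta)$ as in (7) and let $u=R_\theta(\zeta)f$. We claim that
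$$R_\theta[P_\theta,Y]u=0\quad\text{in }B_r. \tag{8}$$
Let $Y_s=\psi(x/s)Y$ for $s\ge1$. By ellipticity, $u$ is smooth outside $\overline{B_r}$, so $Y_su\in C_c^\infty$. Also $Y_sP_\theta u=Y_sf=0$. Therefore
$$R_\theta[P_\theta,Y_s]u=Y_su,$$
which vanishes in $B_r$. The operators $[P_\theta,Y_s]$ have order two, have coefficients bounded uniformly in $s$, and agree with $[P_\theta,Y]$ in $B_s$. As $u\in H^2$, we get $[P_\theta,Y_s]u\to[P_\theta,Y]u$ in $L^2$ when $s\to\infty$. This proves (8).

Let $\Phi(\theta,\zeta)$ be the restriction of $R_\theta(\zeta)f$ to $B_r$, measured in the norm $|\phi|_*=\lambda\|\phi\|_{B_r}+\|\nabla\phi\|_{B_r}$. From $\partial_\theta R_\theta=-R_\theta(\partial_\theta P_\theta)R_\theta$, (4) and (8),
$$\partial_\theta\Phi=-i\,\frac{(-i\theta)^m}{m!}\,\big(R_\theta Q_{m+1}R_\theta f\big)\big|_{B_r}.$$
So on the disc $|\zeta-z|\le c\theta\lambda$, (5) and (7) give
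$$|\Phi|_*\lesssim(\theta\lambda)^{-1}\|f\|,\qquad|\partial_\theta\Phi|_*\lesssim\theta^m\lambda\,(\theta\lambda)^{-2}\|f\|.$$

**Step 5. Cauchy's inequalities.** At the centre of this disc, $n$ derivatives in $\zeta$ cost a factor $O((\theta\lambda)^{-n})$. Since $m=n+2$,
$$|\partial_\zeta^n\Phi(0,z)|_*\le|\partial_\zeta^n\Phi(\theta_0,z)|_*+\int_0^{\theta_0}|\partial_\zeta^n\partial_\theta\Phi(\theta,z)|_*\,d\theta\lesssim\big((\theta_0\lambda)^{-n-1}+\lambda^{-n-1}\big)\|f\|.$$
The left side is the quantity to be estimated. The right side is $O(r^{n+1})\|f\|$, because $\theta_0\lambda=\kappa/r$ and $1/\lambda\le r$. ∎

## 5. The gain on balls smaller than a wavelength

**Proposition 4.** *Let $0<\gamma<d$ and $n\ge4d$. If $\operatorname{Im}z>0$, $1\le r\le1/\lambda$, and $f\in L^2$ vanishes outside $B_r$, then*
$$\lambda\|R^{(n)}(z)f\|_{B_r}+\|\nabla R^{(n)}(z)f\|_{B_r}\lesssim\lambda^{-n-1}(\lambda r)^\gamma\|f\|.$$

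*Proof.* Put
$$K_j=\lambda^{j+2}R^{(j)}(z),\qquad\omega=\lambda\langle x\rangle,\qquad D_k=B_{k/\lambda},\qquad D=D_{d+1}.$$
Then $\omega\lesssim1$ on $D$. Proposition 3, with radius $(d+1)/\lambda$, gives $\|\mathbf 1_DK_j\mathbf 1_D\|_{L^2\to L^2}\lesssim1$ for every $j$.

For the moment let $f\in L^2$ be arbitrary, and set $v_j=K_jf$. Differentiating $P(z)R(z)=I$ a total of $j\ge2$ times gives
$$H_0R^{(j)}=(iza+z^2)R^{(j)}+j(ia+2z)R^{(j-1)}+j(j-1)R^{(j-2)}.$$
Hence
$$|H_0v_j|\lesssim\lambda\langle x\rangle^{-1}\big(|v_j|+|v_{j-1}|+|v_{j-2}|\big)\quad\text{on }D.$$

For $1\le k\le d$, take $\chi\in C_c^\infty(D_{k+1})$ equal to $1$ on $D_k$, with $|\partial^\nu\chi|\lesssim\lambda^{|\nu|}$. Then $|H_0\chi|\lesssim\lambda\langle x\rangle^{-1}$, and
$$H_0(\chi v_j)=\chi H_0v_j-v_jH_0\chi-2\operatorname{div}(v_jG\nabla\chi).$$
Lemma 1 gives, for $0\le\alpha<d/2$,
$$\lambda^{-1}\|\omega^{-\alpha}\nabla(\chi v_j)\|\lesssim\sum_{l=j-2}^j\|\omega^{-\alpha}v_l\|_{D_{k+1}}. \tag{9}$$

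Let $0\le\beta<d/2$ and take $\alpha=(\beta-1)_+$, so that $\beta\le\alpha+1<d/2$. By (1), the left side of (9) controls $\|\omega^{-\alpha-1}\chi v_j\|$. Therefore
$$\|\omega^{-\beta}v_j\|_{D_k}\lesssim\sum_{l=j-2}^j\|\omega^{-(\beta-1)_+}v_l\|_{D_{k+1}}. \tag{10}$$

Start on $D_1$ with the exponent $\gamma/2\le d-1$. To estimate $v_j$, apply (10) $d$ times. To estimate $\nabla v_j$, apply (9) once and then (10) $d-1$ times. In both cases the exponent ends at $0$. Since $B_r\subset D_1$ and $\omega\lesssim\lambda r$ on $B_r$, we get
$$\|K_jf\|_{B_r}+\lambda^{-1}\|\nabla K_jf\|_{B_r}\lesssim(\lambda r)^{\gamma/2}\sum_{l=j-2d}^j\|K_lf\|_D\qquad(j\ge2d,\ f\in L^2). \tag{11}$$

We use (11) twice. First, taking $f$ supported in $D$ gives
$$\|\mathbf 1_{B_r}K_j\mathbf 1_D\|_{L^2\to L^2}\lesssim(\lambda r)^{\gamma/2}\qquad(j\ge2d).$$
The operator $P(z)$ is symmetric for the bilinear pairing $\int fg$, hence so is $K_j$. Thus $\mathbf 1_DK_j\mathbf 1_{B_r}$ obeys the same bound.

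Now take $j=n\ge4d$ in (11), with $f$ vanishing outside $B_r$. Every index $l$ in the sum is at least $2d$, so each term is $O((\lambda r)^{\gamma/2})\|f\|$. This proves the proposition. ∎

## 6. Proof of the Theorem

**Part (a).** Normalize $\|\partial u(0)\|=1$. We estimate $\|\partial u(T)\|_{B_r}$. By (F1) we may assume $T\ge2r$. Let $B=B_{(1+c_*)r}$.

Choose a smooth function $\eta(t)$ equal to $0$ for $t\le r/2$ and to $1$ for $t\ge r$, with $|\eta^{(k)}|\lesssim r^{-k}$. Then $w=\eta u$ satisfies
$$(\partial_t^2+H_0+a\partial_t)w=F:=\eta''u+2\eta'\partial_tu+\eta'au .$$
By (F1), $F$ is supported in $[0,r]\times\overline B$. Since $r^{-1}\lesssim\langle x\rangle^{-1}$ on $B$, (1) and (F1) give $\|F(t)\|\lesssim1/r$.

For $\operatorname{Im}z>0$ write $\widehat F(z)=\int e^{izt}F(t)\,dt$, and similarly for $w$ and $W=\partial w$. The integrals converge because $\|w(t)\|_{H^1}$ grows at most linearly. We have $\widehat w=R(z)\widehat F$, so
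$$\widehat W(z)=S(z)\widehat F(z),\qquad S(z)=\big(-izR(z),\nabla R(z)\big).$$

Let $\ell=\max(r,1/|z|)$. By Propositions 3 and 4,
$$\|S^{(j)}(z)\|_{L^2(B)\to L^2(B)}\lesssim\begin{cases}\ell^{j+1}&\text{for all }j,\\ \ell^{j+1}(r/\ell)^\gamma&\text{for }j>4d.\end{cases}$$
Fix $n=5d$. For every $j\le n$,
$$r^{n-j}\|S^{(j)}(z)\|_{L^2(B)\to L^2(B)}\lesssim\ell^{n+1}(r/\ell)^\gamma .$$
For $j>4d$ this follows from the second bound. For $j\le4d$ it follows from the first, since $n-j\ge d>\gamma$. Leibniz's rule now gives
$$\|\widehat W^{(n)}(z)\|_B\lesssim r^\gamma\ell^{\,n+1-\gamma}M(z),\qquad M(z)=\sum_{k=0}^nr^{-k}\|\widehat F^{(k)}(z)\|.$$

Take $z=\tau+i/T$ with $\tau\in\mathbb R$. The bounds on $F$ give $M\lesssim1$ and, by Plancherel's theorem, $\int M^2d\tau\lesssim1/r$. Hence
$$\int_{|z|\le1/r}\|\widehat W^{(n)}\|_B\,d\tau\lesssim r^\gamma\int_{\mathbb R}|z|^{\gamma-n-1}d\tau\lesssim r^\gamma T^{n-\gamma},$$
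$$\Big(\int_{|z|>1/r}\|\widehat W^{(n)}\|_B^2\,d\tau\Big)^{1/2}\lesssim r^{n+1/2}.$$

The function $\tau\mapsto\widehat W^{(n)}(\tau+i/T)$ is the Fourier transform of $(it)^ne^{-t/T}W(t)$. So the latter is the sum of a term of size $O(r^\gamma T^{n-\gamma})$ in $L^\infty_tL^2(B)$ and a term of size $O(r^{n+1/2})$ in $L^2_tL^2(B)$.

On $[T-r,T]$ we have $W=\partial u$ and $t^ne^{-t/T}\gtrsim T^n$. Averaging the local energy inequality of (F1) over this interval gives
$$\|\partial u(T)\|_{B_r}\lesssim\Big(\frac1r\int_{T-r}^T\|\partial u(t)\|_B^2\,dt\Big)^{1/2}\lesssim\Big(\frac rT\Big)^\gamma+\Big(\frac rT\Big)^n\lesssim\Big(\frac rT\Big)^\gamma .$$

**Part (b).** For $t\le1$ the estimate follows from (F1), so let $t\ge1$. Put $E=\|\langle x\rangle^\delta(u_0,\nabla u_0,u_1)\|$.

Take a dyadic partition of unity $1=\sum_{j\ge0}\varphi_j$ with $|\varphi_j|+|\nabla\varphi_j|\lesssim1$, where $\varphi_j$ is supported in $B_{2^{j+1}}$ and $\langle x\rangle\gtrsim2^j$ on its support. Let $u^j$ be the solution with data $(\varphi_ju_0,\varphi_ju_1)$. Then $\|\partial u^j(0)\|\lesssim2^{-j\delta}E$, and $\partial u(t)=\sum_j\partial u^j(t)$ in $L^2$.

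Applying (a) to $u^j$ with $r=2^{j+k+1}$, we obtain
$$\|\langle x\rangle^{-\delta}\partial u(t)\|\lesssim\sum_{j,k\ge0}2^{-k\delta}\|\partial u^j(t)\|_{B_{2^k}}\lesssim t^{-\gamma}E\sum_{j,k\ge0}2^{-(j+k)(\delta-\gamma)}.$$
The sum converges because $\delta>\gamma$. ∎
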